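\documentclass[runningheads,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\Eve}{\mathrm{Eve}}
\newcommand{\Adam}{\mathrm{Adam}}
\newcommand{\body}{\mathbf{body}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\tr}[1]{\lceil #1\rceil}
\newcommand{\fam}[1]{\overline{#1}}
\newcommand{\cp}{\triangleright}

\begin{document}
\mainmatter
\title{Duality of colored intersection types\\ and the selection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Duality of colored types and the selection problem}
\institute{}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the MSO selection theorem for
higher-order recursion schemes, and with it of the decidability of their MSO
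theories. The proof uses a finite parity game played on colored intersection
types. A winning strategy of \emph{either} player is a typing derivation,
provided that the refuting player reads each intersection as its complement.
A derivation is in turn a recursion scheme, and one induction on terms shows
that this scheme generates a winning run for that player. No separate
completeness argument is needed. The only results used without proof are the
memoryless determinacy of finite parity games and the translation of MSO into
tree automata.
\end{abstract}

\section{Introduction}

A higher-order recursion scheme (HORS) $\G$ is a simply-typed recursive program
whose evaluation produces a possibly infinite tree $\val{\G}$. Knapik,
Niwi\'nski and Urzyczyn~\cite{knu} for safe schemes, and then Ong~\cite{ong} for
all schemes, solved the \emph{local model-checking problem}:
\begin{quote}
Decide, from a HORS $\G$ and a sentence $\varphi$ of monadic second-order logic
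(MSO), whether $\val{\G}$ satisfies $\varphi$.
\end{quote}
Carayol and Serre~\cite{cs,bcos} went further, and used collapsible pushdown
automata to solve the \emph{selection problem}:
\begin{quote}
From a HORS $\G$ and a formula $\varphi[X]$, decide whether $\val{\G}$ satisfies
$\exists X\,\varphi[X]$. If so, compute a HORS $\G_\varphi$ generating
$\val{\G}$ with a set $U$ of marked nodes such that $\varphi[U]$ holds.
\end{quote}
Haddad~\cite{haddad} derived this result from the type system of Kobayashi and
Ong~\cite{ko}. Grellois and Melli\`es~\cite{gm} obtained it from a finitary model
of linear logic, through the following automata-theoretic form:
\begin{quote}
From a HORS $\G$, an alternating parity tree automaton $\A$ and a state $q$,
decide whether $\A$ accepts $\val{\G}$ from $q$. If so, compute a HORS $\G_q$
generating an accepting run-tree.
\end{quote}
We prove all three statements for arbitrary schemes. No assumption of safety,
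productivity or normal form is made.

The difficulty in this subject is to relate a finite object to the infinite runs
of the automaton, in both directions. Kobayashi and Ong~\cite{ko} prove their
type system sound, and then complete by reconstructing types from an accepting
run-tree. Salvati and Walukiewicz~\cite{krivine} transfer the strategies of each
player from a game on a Krivine machine to a finite game. In the denotational
approaches~\cite{gm,priorities}, the work lies in the correctness of a model with
a special fixpoint operator. Parys~\cite{parys} gives a simple model-checking
algorithm which lowers the order one step at a time, and justifies it in three
stages by means of trees with explicit substitutions. For selection, the proof
in~\cite{haddad} comes on top of the theorem of~\cite{ko}, and the proof
in~\cite{gm} on top of the correctness of the model.

Our proof needs only one direction, from the finite to the infinite, and proves
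it directly for the selecting scheme. It rests on two short arguments.
\begin{itemize}
\item Completeness is replaced by Lemma~\ref{lem/dual}. If the refuter wins the
typing game, then the types which he \emph{never challenges} form a derivation
of the same shape as those of the prover. Soundness then applies to him as well.
\item Soundness is reduced to Lemma~\ref{lem/control}. This induction on the body
of a single rule finds, inside any infinite computation, a path of the derivation
with the same parity.
\end{itemize}
There is no subtyping, no fixpoint operator, no abstract machine, no induction on
the order and no appeal to a normalization theorem. We do not reprove the results
of~\cite{gm} on the Scott model, which the three statements do not involve.

Several ingredients are borrowed. The colored types come from~\cite{ko}, with the
neutral color of~\cite{gm-rel}, and the game is a variant of those
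of~\cite{ko,krivine}. Duplicating non-terminals according to their types is the
method of~\cite{haddad,gm}. Dual type systems which refute a property were studied
by Salvati and Walukiewicz~\cite{weak} for weak automata and by
Tsukada~\cite{tsukada}; see also the opposite game of~\cite{ktw}. Collecting the
claims that an opponent never challenges is a classical device, in the spirit of
Martin's proof of Borel determinacy~\cite{martin} and of the reductions of pushdown
games that descend from~\cite{pushdown}. Finally, Definition~\ref{def/control} is
a time-indexed negation of Tait's reducibility~\cite{tait}, and it plays the role
of the analysis of infinite call sequences in~\cite{ko,ktw}. The contribution is
the arrangement in which one lemma about computations yields soundness,
completeness and selection together.

\subsubsection*{Plan of the paper.}
Schemes and automata are recalled in \S\ref{sec/hors} and \S\ref{sec/apt}. The
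finite game and the derivations of its two players are introduced in
\S\ref{sec/game}. A derivation is turned into a scheme in \S\ref{sec/scheme},
whose infinite computations are studied in \S\ref{sec/parity}. The main theorems
follow in \S\ref{sec/selection}, and \S\ref{sec/ccl} concludes.

\section{Higher-order recursion schemes}
\label{sec/hors}

Simple types are given by $\sigma,\tau ::= o \mid \sigma\to\tau$, and $t::\sigma$
means that $t$ has simple type $\sigma$. Fix a finite ranked alphabet $\Sigma$ of
\emph{terminals}. A terminal of arity $k$ has type $o\to\cdots\to o\to o$ with $k$
arguments. A HORS $\G$ has finitely many simply-typed \emph{non-terminals},
including a start symbol $S::o$, and one rule
\[
F\,x_1\cdots x_k\ \to\ t_F
\]
for each non-terminal $F::\sigma_1\to\cdots\to\sigma_k\to o$. Here $t_F::o$ is
built by application from terminals, non-terminals and the variables
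$x_i::\sigma_i$.

A closed term of type $o$ is of the form $a\,s_1\cdots s_k$ with $a\in\Sigma$, or
of the form $F\,s_1\cdots s_k$. In the second case its \emph{head reduct} is
$t_F[x_i\leftarrow s_i]_i$. The tree $\val{t}$ of such a term $t$ is defined
coinductively. It is $a(\val{s_1},\dots,\val{s_k})$ if head reduction leads from
$t$ to $a\,s_1\cdots s_k$, and it is a leaf labelled by a fresh nullary symbol
$\bot$ if head reduction goes on forever. The \emph{value tree} of $\G$ is
$\val{\G}=\val{S}$. Automata and formulas read the whole alphabet
$\Sigma_\bot=\Sigma\uplus\{\bot\}$, and may therefore test for divergence.

\section{MSO and alternating parity tree automata}
\label{sec/apt}

There are two players, Eve and Adam. A bounded infinite sequence of natural
numbers, called \emph{colors}, is \emph{won} by Eve if its limit superior is even,
and by Adam otherwise.

An alternating parity tree automaton (APT) $\A$ has a finite set $Q$ of states, a
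coloring $\Omega:Q\to\mathbb{N}$, and a transition formula $\delta(q,a)$ for each
$q\in Q$ and $a\in\Sigma_\bot$. We take this formula in disjunctive normal form,
as a set of \emph{clauses} $K\subseteq\{1,\dots,k\}\times Q$, where $k$ is the
arity of $a$. After adding $2$ to every color, we may assume that $\Omega(q)\geq2$.
We put $\Col=\{0,\dots,\max\Omega\}$. The two spare colors account for divergence:
\[
b(q)=0\ \text{ if }\ \delta(q,\bot)=\{\emptyset\},
\qquad\qquad
b(q)=1\ \text{ if }\ \delta(q,\bot)=\emptyset .
\]

\begin{definition}
A \emph{choice of Eve} at $(q,a)$ is a clause of $\delta(q,a)$. A \emph{choice of
Adam} at $(q,a)$ is a subset of $\{1,\dots,k\}\times Q$ which meets every clause
of $\delta(q,a)$.

For a player $P$, a \emph{$P$-run} over a tree $a(T_1,\dots,T_k)$ from $q$ is
defined coinductively. Its root is labelled $(a,q,K)$, where $K$ is a choice of
$P$ at $(q,a)$. For each $(i,p)\in K$ the root has one subtree, which is a $P$-run
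over $T_i$ from $p$. The run is \emph{winning} if, along each infinite branch, the
colors of the states form a sequence won by $P$.
\end{definition}

A winning Eve-run is an accepting run-tree in the usual sense, and $\A$
\emph{accepts} a tree from $q$ when there is one. We view a run as a ranked tree,
giving $(a,q,K)$ the arity $|K|$ and listing $K$ in lexicographic order. A leaf
$(\bot,q,\emptyset)$ is written $\bot$. This loses nothing, since $q$ is either
the initial state or recorded in the label of the parent.

\begin{lemma}\label{lem/exclusive}
Eve and Adam cannot both have a winning run over the same tree from the same state.
\end{lemma}
\begin{proof}
A choice of Eve and a choice of Adam at $(q,a)$ have a common element. Following
common elements from the two roots gives an infinite branch of each run, with the
same sequence of states. Only one player wins its sequence of colors. \qed
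\end{proof}

An APT is \emph{non-deterministic} if each clause contains exactly one pair $(i,p)$
for each direction $i$. The two classical results that we use are the following.

\begin{proposition}[Rabin~\cite{rabin}; see~\cite{thomas} for the parity form]
\label{prop/rabin}
From an MSO formula $\varphi[X]$ over $\Sigma_\bot$ one can compute a
non-deterministic parity automaton over $\Sigma_\bot\times\{0,1\}$, with an initial
state $r_0$, which accepts from $r_0$ exactly the trees whose set $U$ of nodes
marked $1$ satisfies $\varphi[U]$ in the underlying tree.
\end{proposition}

\begin{proposition}[\cite{ej,zielonka}]\label{prop/parity}
In a finite parity game, one can compute a partition $W_{\Eve}\uplus W_{\Adam}$ of
the positions and a memoryless strategy for each player $P$, such that every play
which starts in $W_P$ and follows the strategy of $P$ stays in $W_P$ and is won
by~$P$.
\end{proposition}

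\section{A finite game and its two type systems}
\label{sec/game}

From now on $\G$ and $\A$ are fixed.

\medskip\noindent\textbf{Colored types.}
Each simple type $\sigma$ is refined by a finite set $[\sigma]$ of \emph{types}:
\[
[o]=Q,\qquad\qquad
[\sigma\to\tau]=\{\,u\to\alpha \mid u\subseteq\Col\times[\sigma],\ \alpha\in[\tau]\,\}.
\]
Types and sets $u$ are understood to carry the simple type they refine. Every type
has the form $u_1\to\cdots\to u_k\to q$, and $q$ is its \emph{target}. Informally,
$(d,\beta)\in u$ allows the argument to be used with type $\beta$ when the greatest
color seen since it was passed is $d$. The two players read a set
$u\subseteq\Col\times[\sigma]$ in opposite ways:
\[
u^{\Eve}=u,\qquad\qquad u^{\Adam}=(\Col\times[\sigma])\setminus u .
\]

A \emph{sequent} $\Gamma\vdash_c t:\alpha$ consists of a subterm $t::\tau$ of some
$t_F$, a type $\alpha\in[\tau]$, a color $c\in\Col$, and a context
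$\Gamma=x_1:u_1,\dots,x_k:u_k$ which assigns a set
$u_i\subseteq\Col\times[\sigma_i]$ to each variable $x_i::\sigma_i$ of the rule of
$F$. There are finitely many sequents. For a type $\alpha=u_1\to\cdots\to u_k\to q$
refining the simple type of $F$, we put
\[
\body(F,\alpha)\ =\ \big(\,x_1:u_1,\dots,x_k:u_k\ \vdash_{b(q)}\ t_F:q\,\big).
\]

\noindent\textbf{The game.}
From a sequent $J$, the play proceeds as follows.
\begin{itemize}
\item If $J=(\Gamma\vdash_c t\,s:\alpha)$ with $s::\sigma$, then Eve picks
$u\subseteq\Col\times[\sigma]$ and moves to an auxiliary position $(J,u)$. There
Adam either \emph{accepts} and moves to $\Gamma\vdash_c t:u\to\alpha$, or
\emph{challenges} some $(d,\beta)\in u$ and moves to
$\Gamma\vdash_{\max(c,d)}s:\beta$.
\item If $J=(\Gamma\vdash_c F:\alpha)$, the only move is to $\body(F,\alpha)$.
\item If $J=(\Gamma\vdash_c x:\alpha)$, the play stops. The winner is the unique
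player $P$ such that $(c,\alpha)\in\Gamma(x)^P$.
\item If $J=(\Gamma\vdash_c a:u_1\to\cdots\to u_k\to q)$, the play stops. Eve wins
if the set $\{(i,p)\mid(\Omega(p),p)\in u_i\}$ contains a clause of $\delta(q,a)$,
and Adam wins otherwise.
\end{itemize}
A sequent $\Gamma\vdash_c F:\alpha$ has color $c$, and all other positions have
color $0$. An infinite play goes to the winner of its sequence of colors. This is
a finite parity game, a final position being a loop won by the designated player.

\medskip\noindent\textbf{Derivations.}
For each player $P$, consider the four rules
\[
\frac{(c,\alpha)\in\Gamma(x)^P}{\Gamma\vdash_c x:\alpha}\ \textsf{Var}
\qquad\qquad\qquad
\frac{\body(F,\alpha)}{\Gamma\vdash_c F:\alpha}\ \textsf{Call}
\]
\[
\frac{K\text{ is a choice of $P$ at }(q,a)\qquad
(\Omega(p),p)\in u_i^P\ \text{ for all }(i,p)\in K}
{\Gamma\vdash_c a:u_1\to\cdots\to u_k\to q}\ \textsf{Ter}
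\]
\[
\frac{\Gamma\vdash_c t:u\to\alpha\qquad\quad
\Gamma\vdash_{\max(c,d)}s:\beta\ \text{ for all }(d,\beta)\in u^P}
{\Gamma\vdash_c t\,s:\alpha}\ \textsf{App}
\]
The rules \textsf{Var} and \textsf{Ter} have side conditions but no premises. A
\emph{$P$-derivation} is a set $\D$ of sequents, each of which is given as the
conclusion of one rule instance whose premises lie in $\D$. In particular the set
$K$ or $u$ of that instance is specified. A \emph{path} of $\D$ goes repeatedly
from a conclusion to one of its premises. The derivation is \emph{winning} if the
sequence of colors of every infinite path is won by $P$.

\begin{lemma}\label{lem/dual}
For each player $P$, the sequents in $W_P$ can be effectively organized into a
winning $P$-derivation.
\end{lemma}
\begin{proof}
Fix the memoryless strategy of $P$ given by Proposition~\ref{prop/parity}. For each
sequent $J\in W_P$ we find a rule instance whose premises can all be reached from
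$J$ in one round of a play following this strategy. These premises then lie in
$W_P$. Moreover an infinite path becomes such a play once auxiliary positions of
color $0$ are inserted, so it is won by $P$.

For a variable or a non-terminal there is nothing to choose. For a terminal, put
$L^P=\{(i,p)\mid(\Omega(p),p)\in u_i^P\}$. If $P$ is Eve, then $L^{\Eve}$ contains
a clause, which we take for $K$. If $P$ is Adam, then $L^{\Eve}$ contains no
clause. Its complement $L^{\Adam}$ thus meets every clause, and we take
$K=L^{\Adam}$.

Now let $J=(\Gamma\vdash_c t\,s:\alpha)$. If $P$ is Eve, we take the set $u$ picked
by her strategy. If $P$ is Adam, let $C$ be the set of all $(d,\beta)$ such that
his strategy moves to $\Gamma\vdash_{\max(c,d)}s:\beta$ from at least one position
$(J,v)$. We take for $u$ the complement of $C$. The premises indexed by
$u^{\Adam}=C$ are reachable by the definition of $C$. At the position $(J,u)$ the
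strategy cannot challenge, since the challenged pair would belong both to $u$ and
to $C$. Hence it accepts, and the premise $\Gamma\vdash_c t:u\to\alpha$ is
reachable too. \qed
\end{proof}

\section{The recursion scheme of a derivation}
\label{sec/scheme}

In this section and the next, we fix a player $P$, a winning $P$-derivation $\D$,
and a state $q_0$ such that $\body(S,q_0)\in\D$. We build a scheme $\G_\D$ in which
an argument described by $u$ is passed once for each element of $u^P$.

Fix an enumeration of each set $u^P$, and associate a simple type $|\alpha|$ with
each type $\alpha$ by
\[
|q|=o,\qquad\qquad |u\to\alpha|=|\beta_1|\to\cdots\to|\beta_r|\to|\alpha|,
\]
where $(d_1,\beta_1),\dots,(d_r,\beta_r)$ enumerates $u^P$. A \emph{$u$-family} is
a list $\fam{N}=(N_{d,\beta})_{(d,\beta)\in u^P}$ of terms $N_{d,\beta}::|\beta|$.
We write $M\,\fam{N}$ for the application of $M$ to its members in order.

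The terminals of $\G_\D$ are the labels $(a,q,K)$ of $P$-runs, with $a\in\Sigma$.
Its non-terminals are of two kinds, both of simple type $|\alpha|$:
\begin{itemize}
\item a symbol $F_\alpha$ whenever $\body(F,\alpha)\in\D$;
\item a symbol $a_{\alpha,K}$ whenever $a$, $\alpha$ and $K$ satisfy the side
conditions of \textsf{Ter}.
\end{itemize}
The start symbol is $S_{q_0}$. Each variable $x$ of $\G$ gives rise to variables
$x_{d,\beta}::|\beta|$. Each sequent $J\in\D$ is translated into a term $\tr{J}$, by
induction on its term and according to its rule instance:
\[
\tr{\Gamma\vdash_c x:\alpha}=x_{c,\alpha}\qquad
\tr{\Gamma\vdash_c F:\alpha}=F_\alpha\qquad
\tr{\Gamma\vdash_c a:\alpha}=a_{\alpha,K}
\]
\[
\tr{\Gamma\vdash_c t\,s:\alpha}\ =\ \tr{\Gamma\vdash_c t:u\to\alpha}\ \,
\big(\,\tr{\Gamma\vdash_{\max(c,d)}s:\beta}\,\big)_{(d,\beta)\in u^P}.
\]
For $\alpha=u_1\to\cdots\to u_k\to q$, let $\fam{x}_i$ be the $u_i$-family of
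variables $(x_{i,d,\beta})$. The rules of $\G_\D$ are
\begin{align*}
F_\alpha\ \fam{x}_1\cdots\fam{x}_k\ &\to\ \tr{\body(F,\alpha)},\\
a_{\alpha,K}\ \fam{x}_1\cdots\fam{x}_k\ &\to\ (a,q,K)\ \big(x_{i,\Omega(p),p}\big)_{(i,p)\in K}.
\end{align*}
The translation of a sequent of type $\alpha$ has simple type $|\alpha|$. By the
side conditions of \textsf{Var} and \textsf{Ter}, every variable on the right of a
rule occurs on its left. So $\G_\D$ is a HORS.

\medskip\noindent\textbf{Copies.}
To compare $\G_\D$ with $\G$, we define the relation $M\cp_\alpha t$, read ``$M$ is
a copy of $t$ at type $\alpha$''. It is the least relation such that
\begin{itemize}
\item $x_{c,\alpha}\cp_\alpha x$, \ $F_\alpha\cp_\alpha F$ \ and \
$a_{\alpha,K}\cp_\alpha a$;
\item $M\,\fam{N}\cp_\alpha t\,s$ whenever $M\cp_{u\to\alpha}t$ and $\fam{N}$ is a
$u$-family with $N_{d,\beta}\cp_\beta s$ for all $(d,\beta)\in u^P$.
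\end{itemize}

\begin{lemma}\label{lem/copy}
Let $M\cp_q t$, where $t::o$ is closed. Then one of the following holds, for some
$\alpha=u_1\to\cdots\to u_k\to q$ and some $u_i$-families $\fam{N}_i$.
\begin{enumerate}
\item $t=F\,s_1\cdots s_k$ and $M=F_\alpha\,\fam{N}_1\cdots\fam{N}_k$, and their
head reducts $t'$ and $M'$ satisfy $M'\cp_q t'$.
\item $t=a\,s_1\cdots s_k$ and $M=a_{\alpha,K}\,\fam{N}_1\cdots\fam{N}_k$, the head
reduct of $M$ is $(a,q,K)\,(N_{i,\Omega(p),p})_{(i,p)\in K}$, and
$N_{i,\Omega(p),p}\cp_p s_i$ for all $(i,p)\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Unfolding the definition of $\cp$ along the $k$ applications of $t$ gives the shape
of $M$, together with $N_{i,d,\beta}\cp_\beta s_i$ for all $(d,\beta)\in u_i^P$.
This settles the second case. In the first case, induction on terms shows that the
translation of a sequent is a copy of its term, so that
$\tr{\body(F,\alpha)}\cp_q t_F$. By induction on $\cp$, the relation is preserved
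when each $x_{i,d,\beta}$ is replaced by $N_{i,d,\beta}$ on the left and each $x_i$
by $s_i$ on the right. \qed
\end{proof}

In the first case, we say that there is a \emph{call step} of color $b(q)$ from $M$
to $M'$. In the second case, we say that there is a \emph{descent step} of color
$\Omega(p)$ from $M$ to $N_{i,\Omega(p),p}$, for each $(i,p)\in K$. A \emph{thread}
is an infinite sequence of consecutive steps starting from $S_{q_0}$. Since
$S_{q_0}\cp_{q_0}S$, Lemma~\ref{lem/copy} applies to every term reached from
$S_{q_0}$ by steps.

\section{The parity condition}
\label{sec/parity}

We show here that the colors of any thread form a sequence won by $P$. Fix a thread
with terms $M_0,M_1,\dots$ For $n\leq m$, let $\col(n,m)$ be the greatest color of
the steps between $M_n$ and $M_m$, with $\col(n,n)=0$. Thus
\begin{equation}\label{eq/max}
\col(n,m')=\max\big(\col(n,m),\col(m,m')\big)\qquad\text{for } n\leq m\leq m'.
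\end{equation}
The idea is to single out the calls which never hand control over to their
arguments for good.

\begin{definition}\label{def/control}
For closed terms and families of closed terms of $\G_\D$, we define two notions.
\begin{itemize}
\item A term $M::|\alpha|$, where $\alpha=u_1\to\cdots\to u_k\to q$, is \emph{in
control at time $n$ with type $\alpha$} if $M_n=M\,\fam{N}_1\cdots\fam{N}_k$ for
some $u_i$-families $\fam{N}_i$ which are all idle from time $n$.
\item A $u$-family $\fam{N}$ is \emph{idle from time $n$} if there are no
$(d,\beta)\in u^P$ and $m\geq n$ such that $\col(n,m)=d$ and $N_{d,\beta}$ is in
control at time $m$ with type $\beta$.
\end{itemize}
\end{definition}
This is a definition by induction on simple types: control at
$\sigma_1\to\cdots\to\sigma_k\to o$ refers only to control at the types $\sigma_i$.
At a ground type $q$, a term $M$ is in control at time $n$ exactly when $M=M_n$.

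\begin{example}
Take the rules $S\to L\,H$, \ $L\,f\to f\,(L\,f)$ and $H\,x\to a\,x$. With
annotations omitted, a thread reads $S$, $L\,H$, $H\,(L\,H)$, $a\,(L\,H)$, $L\,H$,
and so on. The non-terminal $H$ is called infinitely often, but it is never in
control, because its argument is in control two steps after each call. Consequently
$L$ is in control at each of its calls.
\end{example}

\begin{lemma}\label{lem/control}
Suppose that $F_\alpha$ is in control at time $n$ with type $\alpha$. Then there are
a time $m>n$ and a path of $\D$, using only \textsf{App}, from $\body(F,\alpha)$ to
a sequent $\Gamma\vdash_{\col(n,m)}F':\alpha'$ such that $F'_{\alpha'}$ is in
control at time $m$ with type $\alpha'$.
\end{lemma}
\begin{proof}
We have $M_n=F_\alpha\,\fam{N}_1\cdots\fam{N}_k$, with each $\fam{N}_i$ idle from
time $n$. Let $\Gamma$ be the context of $\body(F,\alpha)$, and let $\theta$
substitute $\fam{N}_i$ for $\fam{x}_i$. Call a sequent
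$J=(\Gamma\vdash_c t:\gamma)$ of $\D$ \emph{active} if there is a time $m>n$ such
that
\[
\col(n,m)=c\quad\text{and}\quad
\tr{J}\theta\text{ is in control at time $m$ with type $\gamma$.}
\]
The sequent $\body(F,\alpha)$ is active, with $m=n+1$. Indeed
$M_{n+1}=\tr{\body(F,\alpha)}\theta$, and the step has color $b(q)$, where $q$ is
the target of $\alpha$. Now let $J$ be an active sequent, at a time $m$.

\smallskip
\emph{If $t$ is an application, then some premise of $J$ is active.}
Write $\tr{J}\theta=M\,\fam{N}$, where $M$ comes from the premise of type
$u\to\gamma$ and the $u$-family $\fam{N}$ from the other premises. Then $M_m$ is
$M\,\fam{N}$ applied to families idle from time $m$. If $\fam{N}$ is also idle from
time $m$, then $M$ is in control at time $m$ with type $u\to\gamma$, and the first
premise is active. Otherwise some $N_{d,\beta}$ is in control with type $\beta$ at a
time $m'\geq m$ such that $\col(m,m')=d$. Then $\col(n,m')=\max(c,d)$
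by~(\ref{eq/max}), and the premise indexed by $(d,\beta)$ is active.

\smallskip
\emph{The term $t$ is not a variable.}
If $t=x_i$, then $\tr{J}\theta=N_{i,c,\gamma}$ is in control at time $m$ with type
$\gamma$, and $\col(n,m)=c$. This is impossible, since $\fam{N}_i$ is idle from
time $n$.

\smallskip
\emph{The term $t$ is not a terminal.}
If $t=a$, then $M_m=a_{\gamma,K}\,\fam{R}_1\cdots\fam{R}_l$, with each $\fam{R}_i$
idle from time $m$. The next step is a descent, of some color $\Omega(p)$, to a
term $R_{i,\Omega(p),p}$. That term is in control at time $m+1$ with the ground
type $p$, and $\col(m,m+1)=\Omega(p)$. So $\fam{R}_i$ is not idle from time $m$, a
contradiction.

\smallskip
Start from $\body(F,\alpha)$ and follow active premises as long as the term is an
application. The term gets smaller at each move, so we stop at an active sequent
whose term is a single symbol. This symbol must be a non-terminal, which is the
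claim. \qed
\end{proof}

\begin{proposition}\label{prop/thread}
The sequence of colors of every thread is won by $P$.
\end{proposition}
\begin{proof}
The start symbol $S_{q_0}$ is in control at time $0$. Apply
Lemma~\ref{lem/control} repeatedly, and join the resulting paths by the rule
\textsf{Call}. This gives times $0=n_0<n_1<\cdots$ and an infinite path of $\D$
whose colors are
\[
\col(n_0,n_1),\ \col(n_1,n_2),\ \dots
\]
with finitely many zeros inserted before each of them. This sequence is won by $P$,
because $\D$ is winning. It has the same limit superior as the colors of the
thread, since replacing consecutive finite blocks by their maxima does not change
the limit superior. \qed
\end{proof}

\begin{theorem}\label{th/sound}
The tree $\val{\G_\D}$ is a winning $P$-run over $\val{\G}$ from $q_0$.
\end{theorem}
\begin{proof}
Consider $M\cp_q t$, where $t$ is closed and $M$ is reached from $S_{q_0}$ by steps.
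By Lemma~\ref{lem/copy}, the head reductions of $t$ and $M$ advance together as
long as the head of $t$ is a non-terminal.

Suppose first that $t$ reaches a term $a\,s_1\cdots s_k$. Then the root of
$\val{M}$ is labelled $(a,q,K)$, where $K$ is a choice of $P$ at $(q,a)$. Its
subtree indexed by $(i,p)\in K$ is the tree of a copy of $s_i$ at type $p$, which
is reached by one further descent step.

Suppose next that the head reduction of $t$ is infinite. Then
$\val{t}=\val{M}=\bot$, and there is a thread whose steps are eventually all call
steps of color $b(q)$. By Proposition~\ref{prop/thread}, either $P$ is Eve and
$b(q)=0$, or $P$ is Adam and $b(q)=1$. In both cases $\emptyset$ is a choice of $P$
at $(q,\bot)$.

By coinduction, $\val{\G_\D}$ is therefore a $P$-run over $\val{\G}$ from $q_0$. An
infinite branch of this run is traversed by a thread, whose descent steps carry
the colors of the states of the branch below the root. These colors are at least
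$2$, while call steps have color at most $1$. The branch and the thread thus have
the same limit superior, and Proposition~\ref{prop/thread} concludes. \qed
\end{proof}

\section{Derivations solve the selection problem}
\label{sec/selection}

The automata-theoretic statement is now immediate.

\begin{theorem}\label{th/run}
The automaton $\A$ accepts $\val{\G}$ from $q$ if and only if
$\body(S,q)\in W_{\Eve}$. This is decidable, and when it holds one can compute a
HORS $\G_q$ generating an accepting run-tree of $\A$ over $\val{\G}$ from $q$.
\end{theorem}
\begin{proof}
Solve the finite game, and let $P$ be the player with $\body(S,q)\in W_P$.
Lemma~\ref{lem/dual} provides a winning $P$-derivation $\D$ containing this
sequent. By Theorem~\ref{th/sound}, the scheme $\G_\D$ with start symbol $S_q$
generates a winning $P$-run over $\val{\G}$ from $q$. If $P$ is Eve, take
$\G_q=\G_\D$. If $P$ is Adam, there is no accepting run-tree, by
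Lemma~\ref{lem/exclusive}. \qed
\end{proof}

\begin{theorem}\label{th/selection}
Given a HORS $\G$ and an MSO formula $\varphi[X]$, one can decide whether
$\val{\G}$ satisfies $\exists X\,\varphi[X]$. When it does, one can compute a HORS
$\G_\varphi$ over $\Sigma_\bot\times\{0,1\}$ which generates $\val{\G}$ with a
marking of its nodes, such that the set $U$ of nodes marked $1$ satisfies
$\varphi[U]$.
\end{theorem}
\begin{proof}
Let $\B$ be the automaton of Proposition~\ref{prop/rabin}. We define an APT $\A$
over $\Sigma_\bot$ which guesses the marked label of each node. Its states are the
triples $(r,a,e)$, where $r$ is a state of $\B$, $a\in\Sigma_\bot$ and
$e\in\{0,1\}$. Such a state has the color of $r$. It has no clause on a symbol
other than $a$. On $a$, of arity $k$, its clauses are all the sets
\[
\{\,(i,(r_i,a_i,e_i))\mid 1\leq i\leq k\,\}
\]
such that $\{(i,r_i)\mid 1\leq i\leq k\}$ is a clause of $\B$ at $(r,(a,e))$. An
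accepting run-tree of $\A$ over a tree $T$, from a state of the form $(r_0,a,e)$,
has the shape of $T$. It is exactly a marking of $T$ together with an accepting run
of $\B$ from $r_0$ on the marked tree. So $\exists X\,\varphi[X]$ holds in
$\val{\G}$ if and only if $\A$ accepts $\val{\G}$ from one of the finitely many
states $q=(r_0,a,e)$. Theorem~\ref{th/run} decides this, and provides $\G_q$ in
case of success.

We obtain $\G_\varphi$ from $\G_q$ by two changes. First, each terminal
$(a,(r,a,e),K)$ is renamed $(a,e)$, which has the same arity. This marks all the
nodes other than the $\bot$-leaves. Second, whenever the target of $\alpha$ has the
form $(r,\bot,e)$, the right-hand side of the rule of $F_\alpha$ is replaced by the
nullary terminal $(\bot,e)$.

By Lemma~\ref{lem/copy}, the symbols $F_\alpha$ unfolded while computing a node of
state $p$ all have target $p$. The nodes whose state has the form $(r,\bot,e)$ are
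exactly the $\bot$-leaves, and the computation of such a leaf begins by unfolding
some $F_\alpha$. The second change therefore gives each $\bot$-leaf its mark and
affects no other node. \qed
\end{proof}

Taking for $\varphi$ a sentence gives Ong's theorem.

\begin{corollary}
MSO model-checking of the value trees of higher-order recursion schemes is decidable.
\end{corollary}

\section{Conclusions and perspectives}
\label{sec/ccl}

The selection theorem has been reduced to two facts: both players of the typing
game build derivations of the same kind, and every infinite computation of the
scheme of a derivation follows one of its paths.

The usual bounds are preserved. The order of $|\alpha|$ is at most that of the
simple type refined by $\alpha$, so a scheme of order $n\geq1$ has a selector of
order at most $n$. For such a scheme, with the colors renumbered so that
$|\Col|=O(|Q|)$, the game has $n$-fold exponential size and is solved in $n$-fold
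exponential time in $\G$ and $\A$. This matches the lower bound of~\cite{ong}. The
argument also returns a certificate when the automaton rejects, namely a scheme
generating a winning run of Adam.

It remains to be seen whether Definition~\ref{def/control}, which is close to the
orthogonality constructions of linear logic, also gives a short proof of the
correctness of the Scott model of~\cite{gm}.

\end{document}
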